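# Koecher–Maass series of cusp forms for $U(m,m)$ and automorphic $L$-functions for $GL_{2m}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be an imaginary quadratic field, and $F$ any holomorphic Hermitian cusp form of degree $m$ and even weight $k>4m$. We prove that the Koecher–Maass series of $F$ is a finite sum of standard $L$-functions for $GL_{2m}$ over $\mathbf Q$, each modified at finitely many primes. For an adelic Hecke eigenform, only descents to $\mathbf Q$ of its base change occur. We obtain the same kind of formula for the zeta function counting sublattices of rank $m$ in a positive definite Hermitian lattice of rank greater than $3m$.

## 1. Introduction

Katsurada [Ka], extending work of Mizuno in degree two, computed the Koecher–Maass series of the Hermitian Ikeda lift of degree $m$. He found a finite sum of Euler products of degree $2m$. His computation rests on Ikeda's formula [Ik] for the Fourier coefficients, which depend only on the genus of the index. A general cusp form has no such formula. We prove that its Koecher–Maass series nevertheless has the same shape, and we identify the Euler products.

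This does not follow from the Hecke theory of $U(m,m)$. The standard $L$-function of an eigenform has degree $4m$ over $\mathbf Q$. At an inert prime, its Hecke eigenvalues determine only the *squares* of the $2m$ parameters in question. Our theorem says that the Koecher–Maass series selects square roots at almost all inert primes, and that the resulting Euler products are automorphic.

Koecher–Maass series are Mellin transforms of unitary Shalika periods. The split analogue was treated by Friedberg and Jacquet [FJ]. For $m=2$, Morimoto [Mo] characterized the non-vanishing of these periods by a theta correspondence. In general degree the closest work is that of Leslie, Xiao and Zhang [LXZ]. They relate periods on $U(2m)$ to central $L$-values for $GL_{2m}$. They assume that the quadratic extension is everywhere unramified, which excludes $K/\mathbf Q$, and impose supercuspidality and ellipticity conditions. From them we take the idea of comparing unitary and linear periods through Jacquet–Rallis transfer with an auxiliary vector.

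The proof runs as follows. In Section 3 we reduce the problem for theta series to sums of products of local orbital integrals. In Section 4 we transfer these to $GL_{2m}$. In Section 5 we show that the transferred sums are intersection numbers in a finite-dimensional relative cohomology group of $GL_{2m}$. This replaces the spectral side of a trace formula, and it is why no local hypothesis is needed. The link between positivity and intersections in the symmetric space is the one used by Mihatsch, Sankaran and Yang [MSY] to construct Gaussian test functions. Section 6 completes the proofs.

**Notation.** Throughout, $m\ge2$. Let $-D$ be the discriminant of $K$, $\mathcal O$ its ring of integers, and $\chi$ its quadratic character, whose local components are also denoted by $\chi$. For a square matrix $A$ we write $|A|$, $\operatorname{ord}A$, $\chi(A)$, $\operatorname{sgn}A$ for the values at $\det A$. We write $\mathcal S(\cdot)$ for locally constant functions of compact support, and $[H]=H(\mathbf Q)\backslash H(\mathbf A_f)$. The discriminant $d(M)$ of a positive definite Hermitian lattice $M$ is the positive rational number whose valuations are those of the local Gram determinants.

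## 2. Main results

Let $\mathcal A(m,k)$ be the set of isobaric automorphic representations $\Sigma$ of $GL_{2m}(\mathbf A_{\mathbf Q})$ with $\Sigma^\vee\cong\Sigma\otimes\chi^k$ and infinitesimal character $\{\pm(\frac{k-1}2-j)\mid 0\le j<m\}$. We say that a Dirichlet series is *automorphic of type $(m,k)$* if it is a finite sum
$$\sum_i R_i(s)\,L\Bigl(s-\frac{k-1}2,\Sigma_i\Bigr),\qquad \Sigma_i\in\mathcal A(m,k),\tag{2.1}$$
where each $R_i$ is a rational function of finitely many $p^{-s}$.

For $k$ even and $F\in\mathfrak S_k(\varGamma^{(m)},\det^{-k/2})$, put as in [Ka]
$$L(s,F)=\sum_{T}\frac{c_F(T)}{e^*(T)(\det T)^s}.$$
Here $T$ runs over the $SL_m(\mathcal O)$-classes of positive definite semi-integral Hermitian matrices, and $e^*(T)$ is the order of the stabilizer.

More generally, let $\mathbf F$ be a holomorphic adelic form on $U(m,m)$ of this weight and of any level. Average it over $GL_m(\widehat{\mathcal O})$ in the Siegel Levi subgroup. For $t\in GL_m(\mathbf A_{K,f})$, let $c_t(T)$ be its Fourier coefficients at $\operatorname{diag}(t,t^{*-1})$. Then $c(M)=|\det t|_K^{-k/2}c_t(T)$ depends only on the isometry class of $M=(K^m\cap t\widehat{\mathcal O}^m,T)$. Put
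$$L(s,\mathbf F)=\sum_M\frac{c(M)}{\#\operatorname{Aut}(M)\,d(M)^s},$$
summed over the positive definite classes. If $\mathbf F=(F,0,\dots,0)^\sharp$ in the notation of [Ka], only free $M$ contribute, and $L(s,F)=\#\mathcal O^*\cdot L(s,\mathbf F)$.

**Theorem 2.1.** *Let $k>4m$ be even, and $\mathbf F$ a holomorphic cusp form on $U(m,m)$ of weight $k$ and any level. Then $L(s,\mathbf F)$ is automorphic of type $(m,k)$. In particular, so is $L(s,F)$ for every $F\in\mathfrak S_k(\varGamma^{(m)},\det^{-k/2})$.*

**Theorem 2.2.** *Suppose moreover that $\mathbf F$ is a Hecke eigenform at almost all primes, with base change $\Pi$ to $GL_{2m}(\mathbf A_K)$. Then the $\Sigma_i$ in (2.1) can be taken to have base change $\Pi$. In particular:*

1. *$L(s,\mathbf F)=0$ unless $\Pi$ is the base change of some $\Sigma\in\mathcal A(m,k)$.*
2. *If $\Pi$ is cuspidal and is the base change of $\Sigma$, then*
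$$L(s,\mathbf F)=R_1(s)L\bigl(s-\tfrac{k-1}2,\Sigma\bigr)+R_2(s)L\bigl(s-\tfrac{k-1}2,\Sigma\otimes\chi\bigr).$$

Let $V$ be a positive definite Hermitian space of dimension $k$. A $GL_m(\widehat{\mathcal O})$-invariant $\phi\in\mathcal S(V(\mathbf A_f)^m)$ is a function of the $\mathcal O$-lattices $M\subset V$ of rank $m$. Put $Z(s,\phi)=\sum_M\phi(M)d(M)^{-s}$. This is the Koecher–Maass series of the theta series of $\phi$.

**Theorem 2.3.** *If $k>3m$, then $Z(s,\phi)$ is automorphic of type $(m,k)$. In particular, this holds for*
$$\sum_{M\subset\Lambda,\ \operatorname{rank}M=m}d(M)^{-s},$$
*where $\Lambda$ is any positive definite Hermitian lattice of rank $k$.*

**Remarks.** (1) The analogue of Theorem 2.3 for $m=1$ is Hecke's decomposition of an Epstein zeta function into modular $L$-functions.

(2) For the Ikeda lift of $f$ in odd degree, [Ka, Theorem 2.4] is (2.1) with the single term $\Sigma=\boxplus_{j=1}^m\,\pi_f\otimes\chi^{j-1}|\det|^{j-(m+1)/2}$.

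(3) We do not determine the $R_i$ or the primes they involve, nor do we decide which descents actually occur.

## 3. Reduction to local computations

From now on $k>3m$ and $r=k-2m$. Let $G=U(V)$, and let $X$ be the variety of non-degenerate $m$-dimensional subspaces $W\subset V$. We identify $W$ with the orthogonal projection $e$ onto it. For $f\in\mathcal S(X(\mathbf A_f))$ put
$$\Theta_f(g)=\sum_{W\in X(\mathbf Q)}f(g^{-1}W),\qquad g\in[G].$$

Fix a lattice $\Lambda\subset V$. Call $p$ *good* if $p\nmid 2D$, $p>m$ and $\Lambda_p$ is self-dual. The finite set $S$ always contains all other primes. For good $p$, let $f_{j,p}(W)$ be the number of lattices $M\subset W\cap\Lambda_p$ of rank $m$ with $\operatorname{ord}d(M)=j$. Call $f$ *standard outside $S$* if $f=f_S\otimes\bigotimes_{p\notin S}f_{0,p}$. For $n$ prime to $S$, we then obtain $f^{(n)}$ by replacing $f_{0,p}$ by $f_{j,p}$ whenever $p^j\Vert n$.

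At a good split prime, $e$ is an idempotent of rank $m$ on $\mathbf Q_p^k$. Put $L=\mathbf Z_p^k$. A lattice $M$ as above is a pair of lattices $M_1\subset L\cap\operatorname{im}e$ and $M_2\supset eL$ in $\operatorname{im}e$, and $\operatorname{ord}d(M)$ is the length of $M_2/M_1$. Let $\mu$ be the length of $eL/(L\cap\operatorname{im}e)$, and put $\zeta_d(t)=\prod_{i=0}^{d-1}(1-p^it)^{-1}$. Then $\sum f_{j,p}t^j=\zeta_m(t)^2t^\mu$, while the $e$-stable sublattices of $L$ are counted by $\zeta_m(t)\zeta_{k-m}(t)t^\mu$. Hence
$$\sum_jf_{j,p}t^j=\prod_{i=m}^{k-m-1}(1-p^it)\sum_jT(p^j)f_{0,p}\,t^j.\tag{3.1}$$

**Lemma 3.1.** *Let $\phi$ be fixed by a compact open subgroup $\mathcal K\subset G(\mathbf A_f)$. For every large $S$, $Z(s,\phi)$ is a linear combination over $\mathbf C(p^{-s}:p\in S)$ of series $\sum_{(n,S)=1}\Theta_{f^{(n)}}(1)n^{-s}$, with $f$ fixed by $\mathcal K$ and standard outside $S$.*

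*Proof.* Let $\mathfrak p$ be a prime of norm $q$ above $p\in S$. Call $M$ admissible if its Gram matrix has entries in $p^{-c}\mathcal O_p$, where $c\geq0$ is so large that this holds on the support of $\phi$. For admissible $M$ put
$$\mathcal U_i\phi(M)=\sum_{M/M'\cong(\mathcal O/\mathfrak p)^i}\phi(M'),$$
and put $\mathcal U_i\phi(M)=0$ otherwise. Let $Q_p(t)=\sum_i(-1)^iq^{i(i-1)/2}t^i\mathcal U_i$. Then
$$Z(s,Q_p(q^{-s})\phi)=\sum_{M'}\phi(M')d(M')^{-s}\sum_{M}\mu(M',M),$$
where $\mu$ is the Möbius function and $M$ runs over the admissible lattices between $M'$ and $\mathfrak p^{-1}M'$.

If $\operatorname{ord}_pd(M')$ is large, $M'_{\mathfrak p}$ has a primitive vector $y$ with $(y,M'_p)\subset p^2\mathcal O_p$. Adding $\mathfrak p^{-1}y$ to $M$ does not affect admissibility, so the inner sum vanishes by Weisner's theorem. Thus only finitely many values of $\operatorname{ord}_pd(M')$ occur.

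On theta series the $\mathcal U_i$ are, up to constants, the usual Hecke operators at a prime dividing the level, for a group of type $\varGamma_0(p^e)$. So the theta series of all iterates of $\phi$, for $p\in S$, span a finite-dimensional space. On this space $Q_p(0)=1$, and operators at different primes commute. By Cramer's rule, $Z(s,\phi)$ is a combination, with rational coefficients, of series $Z(s,\prod_{p\in S}Q_p(q^{-s})\phi')$. Here $\phi'$ is fixed by $\mathcal K$ and unchanged outside $S$. Now split each series according to the finitely many $S$-parts of $d(M')$. ∎

Next we move supports into general position at one prime. Two points $e,e'$ of $X$ are *in general position* if $e'e$ has $m$ distinct eigenvalues different from $0$ and $1$.

Let $\ell$ be a good split prime. In $GL_k(\mathbf Q_\ell)$, let $B$ be the upper triangular subgroup, $N$ its unipotent radical, $I$ the Iwahori subgroup, and $J$ the antidiagonal permutation matrix. For $b=\operatorname{diag}(\ell^{b_1},\dots,\ell^{b_k})$ with $b_1\ge\dots\ge b_k$, let $U_b$ be the operator on $I$-fixed vectors which applies $b$ and averages over $N(\mathbf Z_\ell)$. We have $U_bU_{b'}=U_{bb'}$, so these operators span a commutative algebra $\mathcal R$. Fix a strictly dominant $a$, and put $b^*=Jb^{-1}J$.

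Let $e_0$ be the projection onto the span of the $\mathbf e_i+\mathbf e_{k+1-i}$ $(i\le m)$, along the $\mathbf e_i-\mathbf e_{k+1-i}$ and the middle basis vectors. Put $\Omega=B(\mathbf Z_\ell)\cdot e_0$. The orbit map $B\to X$ is smooth over $\mathbf Z_\ell$, so $\Omega$ is open and $I$-stable.

**Lemma 3.2.** *(1) For $Q\in\mathcal R$, the supports of $aQ1_\Omega$ and $J1_\Omega$ are in general position.*

*(2) Let $\sigma$ be an irreducible unitary unramified representation with distinct Satake parameters. Let $\lambda:\mathcal S(X(\mathbf Q_\ell))\to\sigma$ be equivariant, and non-zero on spherical functions. There is a character $\theta$ of $\mathcal R$, occurring in $\sigma$ and in no other irreducible representation, such that*
$$\langle\lambda(aQ1_\Omega),\lambda(J1_\Omega)\rangle\ne0$$
*whenever $Q$ acts on $\sigma^I$ as the projector to the $\theta$-eigenspace.*

*Proof.* (1) Since $aN(\mathbf Z_\ell)a^{-1}$ preserves $J\Omega$, it suffices to take $e\in b\Omega$ and $e'\in J\Omega$ with $b$ strictly dominant. For $i\le m$, the lower left $i\times i$ minor is a unit on $\Omega$, and the upper right one is a unit on $J\Omega$. Hence $\operatorname{tr}\wedge^i(e'e)$ has a unique largest term, of valuation $-\sum_{j\le i}(b_j-b_{k+1-j})$. By the Newton polygon, $e'e$ has $m$ eigenvalues of distinct negative valuations.

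(2) The function $U_b1_\Omega$ is the multiple of $1_{B(\mathbf Z_\ell)b\cdot e_0}$ with the same integral as $1_\Omega$. Since $b^{-1}b^*$ commutes with $e_0$, we get $U_b1_\Omega=U_{b^*}1_\Omega$. The $GL_k(\mathbf Z_\ell)$-orbits on $X$ are classified by the elementary divisors of $eL/(L\cap\operatorname{im}e)$, so each contains some $b\cdot e_0$. Thus $1_\Omega$ generates all spherical functions, and $y=\lambda(1_\Omega)\neq0$.

The characters of $\mathcal R$ on $\sigma^I$ are the exponents of the Jacquet module. The Satake parameters being distinct, each occurs once, and in no other irreducible representation. Choose $\theta$ with $y_\theta\ne0$. Then $\theta(U_b)=\theta(U_{b^*})$.

By [JR], an irreducible representation has at most one $GL_m\times GL_{k-m}$-invariant functional up to scalars, and is self-dual if it has one. So $\beta(\lambda f,\lambda f')=\langle\lambda f,\lambda\bar f'\rangle$ defines a non-degenerate invariant bilinear form on $\sigma$. The form $\beta(ay_1,Jy_2)$ on $\sigma^I$ is non-degenerate, because the basis elements of the Iwahori–Hecke algebra are invertible. For this form $U_b$ is adjoint to $U_{b^*}$, both sides being $\beta(aby_1,Jy_2)$. It therefore pairs the $\theta$-line with itself only, and $\beta(ay_\theta,Jy)\ne0$. ∎

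Now let $V=V_1\perp V_2$ with $\dim V_1=m$, and put $H=U(V_1)\times U(V_2)$. For $\eta\in\mathcal S(V_1(\mathbf A_f))$ put
$$\vartheta_\eta(h)=\sum_{v\in V_1,\ (v,v)=1}\eta(h^{-1}v),\qquad P(f,\eta)=\int_{[H]}\Theta_f(h)\vartheta_\eta(h)\,dh.$$
If $W$ is the graph of $u:V_1\to V_2$, put $Y=u^*u$. The *invariant* $\gamma$ of $(Y,v)$ consists of the characteristic polynomial of $Y$ and the numbers $(Y^iv,v)$. We call $\gamma$, $(Y,v)$ or $(W,v)$ *regular* if $Y$ and the Hankel matrix $((Y^{i+j}v,v))_{0\le i,j<m}$ are invertible.

**Theorem 3.3.** *Given $\mathcal K$, the following holds for every large $S$. If $f$ is fixed by $\mathcal K$ and standard outside $S$, the sequence $n\mapsto\Theta_{f^{(n)}}(1)$ is a finite linear combination of sequences $P(\tilde f^{(n)},\eta)$. Each is attached to some $V_1$ and to factorizable $\tilde f,\eta$ such that:*

1. *for $p\notin S$ we have $\Lambda_p=\Lambda_{1}\perp\Lambda_{2}$ with $\Lambda_i\subset V_{i,p}$, $\tilde f_p=f_{0,p}$, and $\eta_p=1_{\Lambda_{1}}$;*
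2. *$\vartheta_\eta$ is constant;*
3. *for some split $\ell\in S$, all pairs in $\operatorname{supp}\tilde f_\ell\times\operatorname{supp}\eta_\ell$ are regular.*

*Proof.* Finitely many automorphic representations occur in the functions on $[G]/\mathcal K$. By base change [Sh] and [CH], each has a Galois representation with distinct Hodge–Tate weights, whose Frobenius eigenvalues at almost all split primes are its Satake parameters up to a common factor. By Sen's theorem [Se], the Zariski closure of the image of their direct sum contains an element with distinct eigenvalues in each summand. Chebotarev's theorem gives a good split $\ell$, with $\mathcal K=\mathcal K^\ell\times GL_k(\mathbf Z_\ell)$, at which each has distinct Satake parameters.

We may assume $f=f_\ell\otimes f^\ell$. Let $\sigma$ be one of the components at $\ell$. The $\sigma$-isotypic part of the functions on $[G]/\mathcal K^\ell$ is $\sigma\otimes M_\sigma$ with $\dim M_\sigma<\infty$. By [JR], the projection of $\Theta_{f}$ to it has the form $\lambda(f_\ell)\otimes \rho(f^\ell)$. We may assume $\lambda$ is non-zero on spherical functions.

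Choose finitely many $f'$ such that the $\rho(f')$ span the image of $\rho$. It suffices to treat the sequences $\langle\rho(f^{\ell,(n)}),\rho(f')\rangle$. Let $Q\in\mathcal R$ project the functions on $[G]/\mathcal K^\ell I$ to the generalized $\theta$-eigenspace, which is $\sigma$-isotypic. By Lemma 3.2, our sequence is a constant multiple of
$$\bigl\langle\Theta_{aQ1_\Omega\otimes f^{\ell,(n)}},\ \Theta_{J1_\Omega\otimes f'}\bigr\rangle.$$

Unfolding the second series gives a finite combination of periods $\int_{[H]}\Theta_{\tilde f^{(n)}}$. Here $\tilde f$ is the translate of $aQ1_\Omega\otimes f^\ell$ by some $g$, and the pairs $(V_1,g)$ lie in a finite set depending only on $\mathcal K$. So (1) holds for $\Lambda$ and $\tilde f$ when $S$ is large. On the support of $\tilde f_\ell$, $Y$ has distinct non-zero eigenvalues.

Cut $\tilde f_\ell$ into small pieces. For each piece choose $\eta\ge0$ satisfying (1) and (3), with $\vartheta_\eta\ne0$. Let $\ell'\in S$ be another good split prime. A suitable Hecke operator at $\ell'$ projects $\vartheta_\eta$ to the $SU(V_1)(\mathbf Q_{\ell'})$-invariant functions. By strong approximation these factor through $\det$. Since $m\geq2$, the stabilizer of $v$ maps onto $U(1)$ under $\det$, so $\vartheta_\eta$ is orthogonal to the non-trivial characters of $\det$. Thus, after changing $\eta_{\ell'}$, the function $\vartheta_\eta$ is a non-zero constant. ∎

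For $f\in\mathcal S(X(\mathbf Q_p))$, define $f^\natural$ by requiring that $f^\natural(Y)|Y|^rdY$ be the image of $f(\operatorname{graph}u)\,du$ under $u\mapsto u^*u$. For $p\notin S$ we divide by the local density $\alpha_p(1_{m+r},1_m)$. Up to a constant, $f^\natural(Y)$ is the orbital integral of $f$ over $U(V_2)$, the stabilizer $U(r)$ carrying the measure of a fixed gauge form.

For regular $\gamma$ and a function $\alpha$ of $(Y,v)$, let $O(\gamma,\alpha)$ be the integral of $\alpha$ over the $U(V_1)(\mathbf Q_p)$-orbit with invariant $\gamma$. It is $0$ if there is no such orbit. Write $\gamma>0$ if $\gamma$ is rational, $(v,v)=1$, and the matrices $((Y^{i+j}v,v))$ and $((Y^{i+j+1}v,v))$ are positive definite.

Under condition (3) only regular pairs contribute to $P$, and their stabilizers in $U(V_1)$ are trivial. Siegel's formula for $U(V_2)$ and the Hasse principle for Hermitian spaces then give
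$$P(\tilde f^{(n)},\eta)=c\sum_{\gamma>0}\ \prod_pO\bigl(\gamma,\tilde f_p^{(n)\natural}\otimes\eta_p\bigr),\tag{3.2}$$
with $c$ independent of $n$. The archimedean density $(\det Y)^r=\prod_p|Y|_p^{-r}$ has been absorbed in the $f^\natural$.

## 4. Orbital integrals associated with local Siegel series

### 4.1. Preliminaries

Fix $p$. Let $U$ be a Hermitian space of dimension $d$ over $K_p$, and $\mathfrak h$ its space of self-adjoint endomorphisms. On the linear side, consider triples $(Y,v,v^*)$ with $Y\in M_d(\mathbf Q_p)$, $v$ a column and $v^*$ a row. Their invariants are defined with $v^*Y^iv$ in place of $(Y^iv,v)$. Every regular invariant comes from exactly one $GL_d(\mathbf Q_p)$-orbit. Put $\delta=\det(v,Yv,\dots,Y^{d-1}v)$ and
$$O(\gamma,\alpha')=\int_{GL_d(\mathbf Q_p)}(\chi(\delta)\alpha')(h^{-1}Yh,h^{-1}v,v^*h)\,dh.$$
We say that $\alpha$ *matches* $\alpha'$ if $O(\gamma,\alpha)=O(\gamma,\alpha')$ for all regular $\gamma$. A hat denotes the Fourier transform in $Y$, with kernel $\mathbf e_p(\operatorname{tr}YZ)$. We use three known results, all trivial when $p$ splits.

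* **(T1)** Every $\alpha\in\mathcal S(\mathfrak h\times U)$ matches a Schwartz function $\alpha'$ [Z].
* **(T2)** If Schwartz functions $\alpha,\alpha'$ match, so do $\hat\alpha$ and $c_U\hat\alpha'$, with a constant $c_U\ne0$ ([Z, Theorem 4.17]; see also [X, §2.3]).
* **(T3)** If $p$ is unramified and $U$ has a self-dual lattice, the characteristic functions of the integral points match, the maximal compact subgroups having volume one ([Y], [BP]). In this case $c_U=1$.

Matching is preserved by multiplication by a function of $\gamma$. From the definition of $\delta$, if $\alpha$ matches $\alpha'$, then
$$\alpha(Y^{-1})\ \text{ matches }\ \pm\chi(Y)^{d-1}\alpha'(Y^{-1}),\qquad \alpha(pY)\ \text{ matches }\ \pm\alpha'(pY).\tag{4.1}$$
The signs are constant, and the first is $+$ for unramified $p$.

Let $G'=GL_{2m}$, and let $H'=GL_m\times GL_m$ be its block diagonal subgroup. For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with invertible blocks put
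$$Y=-BD^{-1}CA^{-1},\qquad w(g)=\chi(A)\chi(C)^{r+1}|B|^{-r}.$$
Then $\det g=\det A\det D\det(1+Y)$. Using $(A,C,D,Y)$ as coordinates, define for $\Phi\in\mathcal S(G'(\mathbf Q_p))$
$$\Phi^\natural(Y)=\int\Phi(g)w(g)\,d^\times A\,d^\times C\,d^\times D.$$

For $\rho\ge0$ and $\Psi\in\mathcal S(M_d\times M_d)$ put
$$b'_{\rho,\Psi}(Y)=\int\Psi(YC^{-1},C)\chi(C)^{\rho+1}|C|^\rho\,d^\times C.$$
If $\Psi^\#$ is the Fourier transform in the first variable, then
$$\hat b'_{\rho,\Psi}(Z)=\int\Psi^\#(CZ,C)\chi(C)^{\rho+1}|C|^{d+\rho}\,d^\times C.\tag{4.2}$$

### 4.2. Good primes

Let $p\notin S$. Let $\Phi_j$ be the characteristic function of the integral $g\in G'(\mathbf Q_p)$ with $\operatorname{ord}g=j$. We write $\mathbf 1$ for the characteristic function of the integral vectors or matrices.

**Theorem 4.2.1.** *For every $j\ge0$, $f_{j,p}^\natural\otimes\mathbf 1$ matches $\Phi_j^\natural\otimes\mathbf 1$.*

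Put $b_\rho(T)=\alpha_p(1_{m+\rho},T)/\alpha_p(1_{m+\rho},1_m)$ and $b'_\rho=b'_{\rho,\mathbf 1}$. For $M\subset\Lambda_1$, let $Y_M$ be the Gram matrix of $(Y\cdot,\cdot)$ on $M$. The definitions, and the commutativity of the spherical Hecke algebra $\mathcal H$ of $GL_m(\mathbf Q_p)$, give
$$\sum_jf^\natural_{j,p}(Y)t^j=t^{\operatorname{ord}(1+Y)}\sum_{M\subset\Lambda_1}t^{\operatorname{ord}d(M)}|Y_M|^{-r}b_r(Y_M),\tag{4.3}$$
$$\sum_j\Phi^\natural_j(Y)t^j=t^{\operatorname{ord}(1+Y)}\int_{A,D\ \mathrm{integral}}\chi(A)\,t^{\operatorname{ord}AD}|DYA|^{-r}b'_r(DYA)\,d^\times A\,d^\times D.\tag{4.4}$$

If $Z$ has elementary divisors $p^{a_i}$, put $\nu(Z)=\sum\max(0,-a_i)$. When $p$ splits, $\hat b_r$ and $\hat b'_r$ are both multiples of $p^{-(m+r)\nu}$, and $b_r(1)=b'_r(1)=1$. So (4.3) and (4.4) are equal.

Suppose that $p$ is inert. Let $\mathcal M$ be the space of compactly supported $GL_m(\mathcal O_p)$-invariant functions on invertible Hermitian matrices. We grade $\mathcal M$ and $\mathcal H$ by $\operatorname{ord}\det$, and apply maps to infinite sums degree by degree.

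The next lemma is closely related to the fundamental lemmas of [Le] and [LXZ]. We give a local proof. Mao and Wan [MW] generate $\mathcal H$ by Fourier transforms in the same way for Kloosterman integrals.

**Lemma 4.2.2.** *For each $h\in\mathcal H$ there is a unique $\iota(h)\in\mathcal M$ such that $\iota(h)\otimes\mathbf 1$ matches $h\otimes\mathbf 1$. Moreover:*

1. *$\iota$ is a graded bijection, and preserves the property of being supported on integral matrices.*
2. *The resulting action of $\mathcal H$ on $\mathcal M$ is bounded on $L^2(\mathfrak h)$, and commutes with the Hecke operators of $GL_m(K_p)$.*
3. *$\iota(b'_\rho)=b_\rho$ for all $\rho\ge0$.*

*Proof.* On both sides, functions depend only on elementary divisors $\lambda\in\mathbf Z^m$. Take $Y=\operatorname{diag}(\epsilon_ip^{\lambda_i})$, with units $\epsilon_i$ distinct modulo $p$, and let all entries of $v$ and $v^*$ be $1$. Each orbital integral is a sum over lattices $L$. By Mazur's inequality, the relative position of $L$ and $YL$ dominates $\lambda$. If it equals $\lambda$, the Hodge–Newton decomposition and the choice of the $\epsilon_i$ show that $L$ is split by the coordinate axes. The conditions on the vectors then force $L$ to be standard.

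So each orbital integral is $\pm$ the value at $\lambda$, plus a combination of values at larger $\lambda'$. Hence the supports of matching functions have the same maximal elements. This gives uniqueness, and it gives (1) once existence is known.

Put $h^\vee(Y)=|Y|^{-m}h(Y^{-1})$ on $\mathcal H$, and $\alpha^\vee(Y)=\chi(Y)^{m-1}|Y|^{-m}\alpha(Y^{-1})$ on $\mathcal M$. For $\alpha$ of degree $i$, let $\mathcal T_j\alpha$ be the part of degree $i+j$ of
$$\widehat{\alpha^\vee}(T)=\int\alpha(T')\,\mathbf e_p(\operatorname{tr}T'^{-1}T)\,\chi(T')^{m-1}|T'|^{-m}\,dT'.$$
The operator $\mathcal T_j$ commutes with $GL_m(K_p)$, and has norm at most $1$ on $L^2$. By (T2) and (4.1), it corresponds to the analogous operator on $\mathcal H$.

Identify $\mathcal H$ with the symmetric Laurent polynomials in $x_1,\dots,x_m$, so that $\mathbf 1=\prod(1-x_i)^{-1}$. The analogous operator is multiplication by the part of degree $j$ of
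$$\widehat{1_{GL_m(\mathbf Z_p)}}=\prod_i\frac{1-p^{-1}x_i^{-1}}{1-x_i}=\frac{(-p)^{-m}}{x_1\cdots x_m}\exp\Bigl(\sum_{n\ge1}\frac{1-p^n}{n}\sum_ix_i^n\Bigr).$$
These parts, together with the scalings $(x_1\cdots x_m)^{\pm1}$, generate $\mathcal H$. The unit of $\mathcal H$ has a partner by (T3). This proves existence, (1) and (2).

On $\mathcal H$ we have $\widehat{h*h'}=h^\vee*\hat h'$. Hence $\widehat{h\alpha}=h^\vee\hat\alpha$ on $\mathcal M$, and by continuity for all invariant $\alpha\in L^2$. As $\iota(\mathbf 1)=\mathbf 1$ is its own Fourier transform, $\iota$ commutes with the Fourier transform on all functions $h*\mathbf 1$.

Apply this to the coefficients in $y$ of $b'=\prod(1-x_i)^{-1}(1-yx_i)^{-1}$. By (4.2), $\hat b'$ is a scalar multiple of $(p^{-m}y)^{\nu}$. Since $\nu(Z^{-1})=\nu(Z)+\operatorname{ord}Z$, it follows from (4.1) that $\beta=\widehat{\iota(b')}$ satisfies
$$\beta(Z^{-1})=z^{\operatorname{ord}Z}\beta(Z),\qquad z=(-1)^{m-1}p^{-m}y.$$
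By (1), $\beta$ is periodic under integral matrices. Each class modulo integral matrices contains a $Z$ with $Z^{-1}$ integral, so $\beta=\beta(1)z^{\nu}$. Thus $\iota(b')$ is the Siegel series $\sum_Zz^{\nu(Z)}\mathbf e_p(\operatorname{tr}ZT)$, divided by its value at $T=1$.

At $z=(-p)^{-m-\rho}$ the Siegel series is $\alpha_p(1_{m+\rho},T)$, by evaluation of Gauss sums. This value corresponds to $y=(-1)^{\rho+1}p^{-\rho}$, where $b'=b'_\rho$. This proves (3). ∎

*Proof of Theorem 4.2.1.* The number $b_0(T)$ counts the self-dual lattices containing $(\mathcal O_p^m,T)$ [Ka, Lemma 4.1.3]. So summation over overlattices sends $\iota(1)$ to $\iota(b'_0)$. By (2), it acts on all of $\mathcal M$ as $b'_0$. Conjugating by inversion, summation over the sublattices $M$ with $\operatorname{ord}d(M)=i$ corresponds to
$$h\longmapsto\int_{A,D\ \mathrm{integral},\ \operatorname{ord}AD=i}\chi(A)\,h(DYA)\,d^\times A\,d^\times D.$$
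Now apply (3) with $\rho=r$ to (4.3) and (4.4). ∎

### 4.3. Arbitrary primes

Let $U$ be as in 4.1, and let $U'$ have dimension $n=d+\rho\ge d$. For $\phi\in\mathcal S(\operatorname{Hom}(U,U'))$, let $b_\phi(Y)dY$ be the image of $\phi\,du$ under $u\mapsto u^*u$.

The function $\hat b_\phi$ is the restriction to the big cell of a Siegel–Weil section in the degenerate principal series $I_n(U)$. This is the space of smooth sections of a line bundle on the variety of Lagrangians $L\subset U\oplus U$. The big cell consists of the graphs of the $Z\in\mathfrak h$. The stabilizer of $L$ acts on the fibre by a character of absolute value $|\det_L|_{K_p}^{\pm n/2}$.

If $p$ splits, the Godement sections (4.2) exhaust $I_n(U)$, so every $b_\phi$ is some $b'_{\rho,\Psi}$.

If $K_p$ is a field, we use the following results of Rallis and Kudla–Sweet [KS]. The map $\phi\mapsto\hat b_\phi$ embeds the $U(U')$-coinvariants in $I_n(U)$. It is onto if $n>2d$. If $n=d$, then $I_d(U)$ is the direct sum of the images for the two classes of $U'$.

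**Lemma 4.3.1.** *Let $K_p$ be a field.*

1. *The $U(U)$-coinvariants of $I_n(U)$ are spanned by the sections*
$$\chi(Z-t)^n|Z-t|^{-n}\alpha\bigl((Z-t)^{-1}\bigr),\qquad t\in\mathbf Q_p,\quad \alpha\in\mathcal S(\mathfrak h).$$
2. *If $\hat b$ is such a section and $\eta\in\mathcal S(U)$, then $b\otimes\eta$ matches a finite sum of functions $b'_{\rho,\Psi}\otimes\eta'$.*

*Proof.* (1) These sections span the sections supported on the open set where the pencil formed by the two projections $L\to U$ is non-singular. By [BZ, §6], it suffices to show that no orbit of singular pencils carries an invariant functional.

Kronecker's classification splits a singular pencil as
$$(L_-,U_-)\oplus(L_0,U_0)\oplus(L_+,U_+),$$
with $\dim L_0=\dim U_0$ and $\dim L_\pm=\dim U_\pm\pm c$ for some $c\ge1$. The three terms are its preprojective, regular and preinjective parts. The endomorphism algebra $E$ of the pencil is stable under taking adjoints, and adjunction exchanges the two outer types. Choosing a stable Wedderburn complement in $E$, we may take $U_\pm$ isotropic, dual to each other, and orthogonal to $U_0$.

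Put $a=\dim U_\pm$, and let $\tau\in\mathbf Q_p^\times$ act on $U_\pm$ by $\tau^{\pm1}$. Its determinant on $L$ is $\tau^{2c}$, so it acts on the fibre with absolute value $|\tau|^{\pm2cn}$.

The Lie algebra of the stabilizer is a $\mathbf Q_p$-form of $E$. In $E$ there are no negative weights. By the Euler form of the Kronecker quiver, the spaces of weights $1$ and $2$ have dimensions $2c(d-2a)$ and $2ac-c^2$. So the modulus character is $|\tau|^{\pm2c(d-c)}$. Since $n>d-c\ge0$, the two characters differ, and the orbit carries no invariant functional.

(2) Translation by $t$ multiplies $b$ by $\mathbf e_p(\pm t\operatorname{tr}Y)$, so we may take $t=0$. Let $\alpha'$ match $\alpha\otimes\eta$, by (T1). By (4.1), $\hat b\otimes\eta$ matches
$$\beta'=\pm\chi(Z)^{\rho+1}|Z|^{-n}\alpha'(Z^{-1},v,v^*).$$
This is the Fourier transform of a function $b'$ of the required form. To see it, take $\Psi^\#(A,C)=\kappa(A)\alpha'(A^{-1}C)$ in (4.2), with a suitable $\kappa\in\mathcal S(GL_d)$.

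The truncations of $\hat b$ and $\beta'$ to $|Z|\le p^j$ are Schwartz functions, so (T2) applies to them. They are periodic under a fixed lattice, so their transforms have uniformly bounded support. They are also invariant under a fixed compact open subgroup of $GL(U)$, respectively $GL_d$, whose orbits on invertible $Y$ are open. Averaging $\mathbf e_p(\operatorname{tr}YZ)$ over such an orbit gives a function of compact support in $Z$. Hence their inverse transforms equal $b$, respectively $b'$, on any compact set of invertible $Y$ once $j$ is large. Since $\det Y$ is constant on an orbit, the orbital integrals stabilize, and (2) follows. ∎

**Theorem 4.3.2.** *Every class in the $H(\mathbf Q_p)$-coinvariants of $\mathcal S(X(\mathbf Q_p))$ contains an $f$ with the following property. For each $\eta\in\mathcal S(V_{1,p})$, the function $f^\natural\otimes\eta$ matches a finite sum of functions $\Phi^\natural\otimes\eta'$.*

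*Proof.* Let $e_1$ be the projection to $V_1$. The operator $1-(e-e_1)^2$ commutes with $e$ and $e_1$. Write $V_p=V^a\perp V^b$, where its eigenvalues have absolute value less than $1$ on $V^a$, and at least $1$ on $V^b$. This splits $V_1$, $V_2$ and $W$.

The space $W^b$ is the graph of some $u:V_1^b\to V_2^b$, and $W^a$ is the graph of some $z:V_2^a\to V_1^a$. We have $\dim V_1^a=\dim V_2^a=d$, say. When $Y$ is defined, $Y=Y^a\oplus Y^b$ with $(Y^a)^{-1}=zz^*$ and $Y^b=u^*u$.

Thus $X(\mathbf Q_p)$ is a finite disjoint union of $H$-spaces induced from sets of pairs $(z^*,u)$. These sets are defined by open conditions on the two characteristic polynomials: $zz^*$ is topologically nilpotent, and the eigenvalues of $1+u^*u$ are integral and non-zero. So the coinvariants are spanned by functions induced from products $\omega\phi$. Here $\phi$ is a Schwartz function of $(z^*,u)$, and $\omega$ is a locally constant function of the two polynomials, compactly supported in that open set.

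Fix $\omega$ and the splitting of $V_1$, and treat all classes of $V_2^a$ together. If $K_p$ is a field and $d>0$, both classes occur. For $\phi=\phi^a\otimes\phi^b$, the orbital integrals of $f^\natural\otimes\eta$ are finite sums of products of the orbital integrals of
$$b_{\phi^a}\bigl((Y^a)^{-1}\bigr)\otimes\eta^a\qquad\text{and}\qquad|Y^b|^{-r}b_{\phi^b}(Y^b)\otimes\eta^b,\tag{4.5}$$
multiplied by $\omega$ and by a non-zero constant depending on $V_2^a$.

The same splitting applies to $G'/H'$, with representatives
$$\begin{pmatrix}A&-1\\1&D\end{pmatrix}\oplus\begin{pmatrix}1&B\\C&1\end{pmatrix},\qquad (Y^a)^{-1}=AD,\quad Y^b=-BC.$$
Up to sign, $\delta(Y,v)$ is the product of $\delta(Y^a,v^a)$, $\delta(Y^b,v^b)$ and the resultant of the two characteristic polynomials. The resultant is $(\det Y^a)^{m-d}$ times a continuous unit, whose character we absorb in $\omega$. By (4.1), sums of functions $\Phi^\natural\otimes\eta'$ therefore realize every product
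$$\omega\cdot\chi(Y^a)^m\,|Y^b|^{-r}\,O\bigl(\check\gamma^a,b'_{0,\Psi^a}\otimes\eta'^a\bigr)\,O\bigl(\gamma^b,b'_{r,\Psi^b}\otimes\eta'^b\bigr),\tag{4.6}$$
where $\check\gamma^a$ is the invariant formed with $(Y^a)^{-1}$. This proves the theorem when $p$ splits.

Let $K_p$ be a field. On the support of $b_{\phi^a}$, the sign $\chi(Y^a)^m$ depends only on $V_2^a$. We absorb it, and the constant in (4.5), in $\phi^a$. Since $r>m$, we have $\dim V_2^b>2\dim V_1^b$. So for fixed $\omega$, the class of $f$ depends only on the image of $\phi$ in
$$I_d(V_1^a)_{U(V_1^a)}\otimes I_{m-d+r}(V_1^b)_{U(V_1^b)},$$
and every element of $I_d(V_1^a)\otimes I_{m-d+r}(V_1^b)$ comes from some $\phi$. By Lemma 4.3.1 (1), we may choose $\phi$ to give a sum of products of the sections listed there. Lemma 4.3.1 (2) then turns (4.5) into a sum of products (4.6). ∎

## 5. Intersection numbers for $GL_{2m}$

Let $\Phi=\bigotimes\Phi_p$ and $\eta'=\bigotimes\eta'_p$, with $\Phi_p=1_{G'(\mathbf Z_p)}$ and $\eta'_p=\mathbf 1$ for $p\notin S$. Define $\Phi^{(n)}$ by using the function $\Phi_j$ of 4.2 at $p$ whenever $p^j\Vert n$.

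**Theorem 5.1.** *Suppose that for some $\ell\in S$, on $\operatorname{supp}\Phi_\ell\times\operatorname{supp}\eta'_\ell$ the four blocks are invertible and $(Y,v,v^*)$ is regular. Put*
$$I(n)=\sum_{\gamma>0}\prod_pO\bigl(\gamma,\Phi_p^{(n)\natural}\otimes\eta'_p\bigr).$$
*Then $\sum_{(n,S)=1}I(n)n^{-s}$ is a finite $\mathbf C$-linear combination of partial $L$-functions $L^S(s-\frac{k-1}2,\Sigma)$ with $\Sigma\in\mathcal A(m,k)$.*

### 5.1. Two cycles

Let $\mathcal D$ be the space of positive definite quadratic forms on $\mathbf R^{2m}$ modulo scalars. Choose a neat level $\mathcal K'$, maximal outside $S$ and small enough to fix all the data. Put $\mathcal Y=G'(\mathbf Q)\backslash\mathcal D\times G'(\mathbf A_f)/\mathcal K'$.

Let $\mathcal E$ be the representation of highest weight $(r^m,0^m)$, twisted by $\operatorname{sgn}^{m+r}$. It has extremal weight vectors $\mathbf u\in\mathcal E$ and $\mathbf u^*\in\mathcal E^\vee$ with
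$$\langle x\mathbf u,\mathbf u^*\rangle=(\operatorname{sgn}x)^{m+r}(\det B)^r.$$

Let $e_1=\operatorname{diag}(1_m,0)$ and $e_x=xe_1x^{-1}$. Let $\mathcal D_x$ be the set of forms for which $e_x$ is an orthogonal projection. It has codimension $m^2$. We co-orient $\mathcal D_1$, and transport this co-orientation by $x$. An element $(a,d)\in H'(\mathbf R)$ changes it by $(\operatorname{sgn}ad)^m$.

Put $\xi(a,d)=\chi(a)^r|d|^{-r}$, so that $w(gh)=w(g)\xi(h)$. Put $\tilde\Phi(g)=\int_{H'(\mathbf A_f)}\Phi(gh)\xi(h)\,dh$. On $\mathcal D\times\{g\}$ define
$$\mathcal Z(\Phi)=\sum_{x\in G'(\mathbf Q)/H'(\mathbf Q)}\tilde\Phi(g^{-1}x)\,[\mathcal D_x]\otimes x\mathbf u.$$
By the product formula, each term is independent of the representative $x$. This defines a locally finite cycle on $\mathcal Y$, and $\mathcal Z(\Phi^{(n)})=T(n)\mathcal Z(\Phi)$.

Fix rational $v,v^*$ in the first block with $v^*v=1$. Let $H_0\cong GL_{m-1}\times GL_m$ be their stabilizer in $H'$. Let $\mathcal D^0$ be the set of forms for which $e_1$ and $vv^*$ are both orthogonal projections. It has dimension $m^2$, and $(h_1,h_2)\in H_0(\mathbf R)$ changes its orientation by $(\operatorname{sgn}h_1)^m(\operatorname{sgn}h_2)^{m+1}$.

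The action of $h^{-1}\in H'$ multiplies $w\cdot\chi(\delta)$ by $\xi'(h)=|h_1|^r\chi(h_2)^{r+1}$. Again by the product formula, the chains
$$\xi'(h)\,\eta'(h^{-1}v,v^*h)\,[\mathcal D^0\times\{h\}]\otimes\mathbf u^*$$
descend to $H_0(\mathbf Q)\backslash\mathcal D^0\times H'(\mathbf A_f)/(H'(\mathbf A_f)\cap\mathcal K')$. They form a cycle $\mathcal C$ with finitely many components, mapping properly to $\mathcal Y$.

We shall use the following fact twice.

$(*)$ *If $x$ has invertible blocks and $(Y,v,v^*)$ is regular, no proper non-zero subspace is stable under $e_x$, $e_1$ and $vv^*$.*

Indeed, let $N$ be stable. The image and the kernel of $e_x$ are graphs of isomorphisms between the two blocks. So the intersections of $N$ with these two spaces and with the two blocks all have the same dimension, and $e_1N$ is stable under $Y$. It contains $v$ or is killed by $v^*$, so it is the whole block or zero.

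**Lemma 5.1.1.** *The intersection number $\mathcal Z(\Phi^{(n)})\cdot\mathcal C$ equals $c\,I(n)$, with $c\ne0$ independent of $n$.*

*Proof.* Every $x$ which contributes is regular, by the hypothesis at $\ell$. A form $q_1\oplus q_2\in\mathcal D^0$ lies in $\mathcal D_x$ exactly when $-BD^{-1}$ is the adjoint of $CA^{-1}$. Then $Y$ is positive and self-adjoint for $q_1$, and the Gram matrix of $q_1$ in the basis $Y^iv$ is the Hankel matrix. Thus $\mathcal D^0\cap\mathcal D_x$ is one point if $\gamma>0$, and is empty otherwise.

A common tangent vector is a symmetric endomorphism commuting with $e_x$, $e_1$ and $vv^*$. By $(*)$ it is scalar, so the intersection is transversal.

Let $\epsilon(x)$ be its sign. By the orientation rules above, $\epsilon(x)(\operatorname{sgn}x)^m\operatorname{sgn}(\delta\det A\det C)$ is invariant under $H_0(\mathbf R)\times H'(\mathbf R)$. It is thus a locally constant function of the real invariant. Positive real invariants correspond to probability measures with $m$ atoms on $\mathbf R_{>0}$, and so form a connected set. Hence the function is constant.

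Since $\det Y$ and $\det(1+Y)$ are positive, $\operatorname{sgn}C=(-1)^m\operatorname{sgn}B\operatorname{sgn}x$. The product formula now gives, with a fixed sign,
$$\epsilon(x)\langle x\mathbf u,\mathbf u^*\rangle=\pm\prod_pw_p(x)\chi_p(\delta).$$

The group $H_0\times H'$ acts freely on regular $x$. So, up to a volume factor, the intersection number unfolds to
$$\sum_{x}\epsilon(x)\langle x\mathbf u,\mathbf u^*\rangle\int_{H'(\mathbf A_f)}\tilde\Phi^{(n)}(h^{-1}x)\,\xi'(h)\,\eta'(h^{-1}v,v^*h)\,dh,$$
where $x$ runs over the double cosets with $\gamma>0$. Each term is $\pm\prod_pO(\gamma,\Phi_p^{(n)\natural}\otimes\eta'_p)$, with the same fixed sign. ∎

### 5.2. A relative cohomology group

Let $\mathcal B$ be the set of subspaces of $\mathbf Q_\ell^{2m}$ which are stable under no $e_x$ with $x\in\operatorname{supp}\Phi_\ell$. It is $\mathcal K'_\ell$-stable. Let $\overline{\mathcal Y}$ be the Borel–Serre compactification. Let $\partial\subset\overline{\mathcal Y}$ be the union of the closed faces attached to pairs $(N,g)$, where $N$ is a proper non-zero rational subspace and $g_\ell^{-1}N\in\mathcal B$. Put
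$$\mathbf H=H^{m^2}(\overline{\mathcal Y},\partial;\mathcal E).$$
This space is finite-dimensional, and the Hecke algebra $\mathbf T$ outside $S$ acts on it.

**Lemma 5.2.1.** *The cycle $\mathcal Z(\Phi)$ has a class in $\mathbf H$, and intersection with $\mathcal C$ is a linear form on $\mathbf H$.*

*Proof.* Let $q_i\in\mathcal D$ tend to a point of the closed face of $N$. Then any fixed vector of $N$ becomes arbitrarily short compared with all vectors of a given lattice outside $N$. Orthogonal projections do not increase length. So rational $q_i$-orthogonal projections with bounded denominators preserve $N$ for large $i$.

Applied to the $e_x$, this shows that the closure of $\mathcal Z(\Phi)$ misses $\partial$. Now apply it to the conjugates of $e_1$ and $vv^*$, and use $(*)$ over $\mathbf Q_\ell$. We find that every boundary point in the closure of $\mathcal C$ lies in $\partial$.

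Hence $\mathcal Z(\Phi)$ has a Thom class in $H_c^{m^2}(\overline{\mathcal Y}\setminus\partial,\mathcal E)=\mathbf H$, and $\mathcal C$ maps properly to $\overline{\mathcal Y}\setminus\partial$. ∎

**Lemma 5.2.2.** *The algebra $\mathbf T$ acts semisimply on $\mathbf H$. Each system of eigenvalues is that of an isobaric automorphic representation with the infinitesimal character of $\mathcal E^\vee$.*

*Proof.* Intersections of closed faces are the closed faces of flags. By Mayer–Vietoris, $\mathbf H$ is computed by the total de Rham complex of the spaces $P(\mathbf Q)\backslash\mathcal D\times G'(\mathbf A_f)/\mathcal K'$. Here $P$ runs over the standard parabolic subgroups, including $G'$, and we keep the components on which all members of the flag lie in $\mathcal B$.

Franke's theorem [Fr, Theorem 18] says that automorphic forms compute the cohomology of locally symmetric spaces. Apply it to the Levi subgroups, and Nomizu's theorem to the unipotent radicals. Then $\mathbf H$ is the relative Lie algebra hypercohomology, with coefficients in $\mathcal E$, of a complex $\mathcal F^\bullet$. Its terms consist of automorphic forms on the spaces $N_P(\mathbf A)P(\mathbf Q)\backslash G'(\mathbf A)/\mathcal K'$, supported on those components, and its maps are constant terms. We may keep only the summand with the generalized infinitesimal character of $\mathcal E^\vee$ and with one generalized eigenvalue system $\lambda$ of $\mathbf T$.

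All automorphic forms are sums of Laurent coefficients of cuspidal Eisenstein series [Fr]. By [JS], $\lambda$ belongs to a unique isobaric sum $\tau_1\boxplus\dots\boxplus\tau_h$. So our forms are sums of Laurent coefficients at $z=0$ of Eisenstein series induced from the $\tau_i|\det|^{z_i}$, in some order. On any finite set of such forms, $\mathbf T$ and the centre $\mathfrak Z$ of the enveloping algebra therefore act through their eigenvalues in $\mathbf C[z]/(z)^N$, for some $N$.

The infinitesimal character of $\mathcal E^\vee$ is regular, so $\mathfrak Z\to\mathbf C[z]/(z)^N$ is onto. Hence, on a given cocycle, $T-\lambda(T)$ agrees with an element of $\mathfrak Z$ which annihilates $\mathcal E^\vee$. By Wigner's lemma, such an element acts by zero on $\operatorname{Ext}^*(\mathcal E^\vee,\mathcal F^\bullet)$. ∎

*Proof of Theorem 5.1.* By Lemmas 5.1.1 and 5.2.1, $I(n)$ is a fixed linear form evaluated on $T(n)[\mathcal Z(\Phi)]$. Decompose $[\mathcal Z(\Phi)]$ into eigenvectors by Lemma 5.2.2. An eigenvector belonging to $\pi$ contributes a multiple of
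$$L^S\bigl(s-\tfrac{2m-1}2,\pi\bigr)=L^S\bigl(s-\tfrac{k-1}2,\Sigma\bigr),\qquad\Sigma=\pi\otimes|\det|^{r/2}.$$
This $\Sigma$ has the required infinitesimal character.

Let $T^\vee(p^j)$ be the sum over overlattices of index $p^j$, and put $c_1=\chi(p)^r$ and $c_2=p^r$. Count lattices as in (3.1), now with the weights given by $\xi$. Both $\sum T(p^j)\tilde\Phi\,t^j$ and $\sum T^\vee(p^j)\tilde\Phi\,(c_1c_2t)^j$ equal $\zeta_m(c_1t)\zeta_m(c_2t)t^\mu$ times the weight of $(L\cap\operatorname{im}e)\oplus(L\cap\ker e)$. Hence $\pi\cong\pi^\vee\otimes\chi^r|\det|^{-r}$ by [JS]. That is, $\Sigma^\vee\cong\Sigma\otimes\chi^k$. ∎

## 6. Proof of the main theorems

**Proof of Theorem 2.3.** By Lemma 3.1 and Theorem 3.3, it suffices to treat $\sum P(\tilde f^{(n)},\eta)n^{-s}$. Since $\vartheta_\eta$ is constant, $P(\tilde f^{(n)},\eta)$ depends on each $\tilde f_p$ only through its class in the $H(\mathbf Q_p)$-coinvariants. So for $p\in S\setminus\{\ell\}$ we may take $\tilde f_p$ as in Theorem 4.3.2.

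At $\ell$ put $\eta'_\ell=\eta_\ell$ and
$$\Phi_\ell(g)=w(g)^{-1}\,1_{GL_m(\mathbf Z_\ell)^3}(A,C,D)\,\tilde f_\ell^\natural(Y).$$
Then $\Phi_\ell^\natural=\tilde f_\ell^\natural$, and the hypothesis of Theorem 5.1 holds. Outside $S$ apply Theorem 4.2.1. By (3.2), the sequence $P(\tilde f^{(n)},\eta)$ is a finite linear combination of sequences $I(n)$. The assertion follows from Theorem 5.1. ∎

**Proof of Theorem 2.1.** It suffices to show that $\mathbf F$ is a linear combination of theta series attached to a positive definite $V$ of dimension $k$. We recall the standard argument. We may assume that $\mathbf F$ is a pure tensor in an irreducible representation.

The doubling integral [GPR] of $\mathbf F$ against a holomorphic Siegel Eisenstein series of weight $k$ on $U(2m,2m)$ is an absolutely convergent Euler product. At the bad primes take sections supported near the base point of the open orbit, and elsewhere take spherical ones. The integral is then a non-zero multiple of $\mathbf F$.

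As $k>4m$, these sections are Siegel–Weil sections for $V$, and Weil's convergent Siegel formula [We] applies. So the restricted Eisenstein series is a finite sum of products of theta series, and $\mathbf F$ is a combination of theta series. Averaging over $GL_m(\widehat{\mathcal O})$ gives $L(s,\mathbf F)=Z(s,\phi)$ for some $\phi$. Now apply Theorem 2.3. ∎

**Proof of Theorem 2.2.** By the preceding proof, $\mathbf F$ is a sum of theta lifts of Hecke eigenforms on $[G]$. At a split prime $p$ outside a large $S$, the unramified theta correspondence gives their Satake parameters. They are those of $\mathbf F$, together with $p^{i-(k-1)/2}$ for $m\le i<k-m$.

The additional parameters cancel the product in (3.1). Hence $L(s,\mathbf F)$ is $L(s-\frac{k-1}2,\Pi_{\mathfrak p})$ times a series not involving $p^{-s}$, for a prime $\mathfrak p\mid p$. The same holds for $\bar{\mathfrak p}$, by symmetry.

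Write (2.1) with distinct $\Sigma_i$ and non-zero $R_i$. Distinct isobaric representations differ at infinitely many primes. So their partial $L$-functions are linearly independent over the series involving only finitely many primes. It follows that $\Sigma_{i,p}\cong\Pi_{\mathfrak p}$ for almost all split $p$.

Both $\Pi$ (see [Sh]) and $\Sigma_i$ are regular algebraic, so they have Galois representations [HLTT]. The primes of degree one have density one in $K$, so these representations agree over $K$. Thus the base change of $\Sigma_i$ is $\Pi$. If $\Pi$ is cuspidal, its only descents are $\Sigma$ and $\Sigma\otimes\chi$ [AC]. ∎
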